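# Uniform locality of quantum Gibbs states for general weak interactions and arbitrary local perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a gapped on-site Hamiltonian of local dimension $q$, with an arbitrary interaction of strength at most $c/\log q$, possibly of long range. We prove a Dobrushin-type comparison inequality for its Gibbs states, with constants independent of the temperature. It yields decay of correlations, local indistinguishability, and stability under arbitrarily strong local perturbations. For short-range interactions the prefactor is the size of the boundary of the observed region. For relatively bounded finite-range interactions we obtain the same conclusions at low temperature for every relative bound $a<1$. The order $1/\log q$ and the condition $a<1$ are optimal in dimension at least two. These results strengthen the main theorems of Adhikari, Henheik, Lemm and Wessel and prove both of their conjectures.

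## 1. Previous results

Adhikari, Henheik, Lemm and Wessel [1] study $H=\sum_xh_x+\sum_xv_x$ on finite subsets of $\mathbb Z^D$. Each $h_x\ge0$ acts on one site of dimension $q$ and has a unique gapped ground state. Each $v_x$ acts on a ball $B_R(x)$ and satisfies
$$\pm v_x\le \frac a{|B_R|}\sum_{y\in B_R(x)}h_y. \tag{1}$$
For small $a$ they prove two properties uniformly in the inverse temperature $\beta$. The first is decay of correlations (DoC),
$$|\langle AB\rangle-\langle A\rangle\langle B\rangle|\le C_1\|A\|\|B\|\,e^{C_2(|X|+|Y|)}e^{-d(X,Y)/\xi},$$
for observables on $R$-connected sets $X,Y$. The second is local indistinguishability (LI), with prefactor $e^{C_2|Y|}$. This LI estimate is the input to the recent response theory [2].

Condition (1) forces the ground state to remain a product state, so it excludes the Ising model in a strong transverse field. The proof needs $a\lesssim q^{-(2R+1)^D}$. Their bound expressing that a local perturbation $W$ perturbs locally (LPPL) carries a factor $e^{2\beta\|W\|}$. They conjecture that LPPL holds uniformly in $\beta$, and that the infinite-volume KMS state is unique.

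The other closest results cover restricted temperature ranges.

- **Low temperature.** Quantum Pirogov–Sinai theory [3, 4] gives clustering of local observables for small translation-invariant perturbations of classical models. Yin, Li, Khemani and Rakovszky [5, Theorem 9.1] treat small perturbations of a class of stabilizer Hamiltonians, including ordered phases not considered here. They prove DoC between a connected set $A$ and the sites beyond distance $r$, provided $r$ exceeds a multiple of the volume $|A|$.
- **High or fixed temperature.** At high temperature, boundary-size prefactors [6] and KMS uniqueness [7, 8] are known. The perturbation threshold in [9] depends on $\beta$. So do the constants in the general implications between DoC, LI and LPPL [10, 11].
- **Zero temperature.** Yarotsky [12] treats ground states for all relative bounds below one. Stability of ground states under large distant perturbations is proved in [13, 14, 15, 16].

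## 2. New results

Let $\Lambda$ be a finite set of sites with Hilbert spaces of dimension at most $q$, where $q\ge2$. Write $\mathcal A_S$ for the operators supported in $S\subset\Lambda$. At each site fix a unit vector $\Omega_x$, and put $P_x=|\Omega_x\rangle\langle\Omega_x|$ and $Q_x=1-P_x$. The on-site terms satisfy
$$h_x\Omega_x=0,\qquad h_x\ge Q_x.$$
Put $H^0_S=\sum_{x\in S}h_x$, $P_S=\prod_{x\in S}P_x$ and $Q_S=\prod_{x\in S}Q_x$.

Fix a nonempty set $X\subset\Lambda$ and two Hamiltonians
$$H=H^0_\Lambda+\sum_{\emptyset\ne Z\subset\Lambda}v_Z+W,\qquad H'=H^0_\Lambda+\sum_{\emptyset\ne Z\subset\Lambda}v'_Z+W'. \tag{2}$$
Here $v_Z,v_Z'\in\mathcal A_Z$ are self-adjoint, and $v_Z=v'_Z$ whenever $Z\cap X=\emptyset$. The self-adjoint operators $W,W'\in\mathcal A_X$ are **arbitrary**.

Let $\rho,\rho'$ be the Gibbs states at inverse temperature $\beta$, with subscripts denoting marginals. For any $Y\subset\Lambda\setminus X$ define
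$$\Delta(X,Y)=\big\|\rho_{X\cup Y}-\rho_X\otimes\rho'_Y\big\|_1.$$
This quantity dominates $\|\rho_Y-\rho'_Y\|_1$, and it controls all three locality properties:

- For **DoC**, take $H'=H$.
- For **LI** with respect to $\Lambda'\subset\Lambda$, take $X=\Lambda\setminus\Lambda'$, $W=W'=0$, and $v'_Z=0$ whenever $Z$ meets $X$.
- For **LPPL**, take $v'=v$ and $W'=0$.

**Theorem A (all temperatures).** *For each $\kappa\in(0,1]$ there is $K=K(\kappa)$ with the following property. Suppose that*
$$\pm v_Z,\ \pm v'_Z\le J_Z\Big(1+\sum_{x\in Z}\gamma_{Z,x}h_x\Big),\qquad \sum_{x\in Z}\gamma_{Z,x}\le1,\qquad\sum_{Z\ni x}\gamma_{Z,x}\le1, \tag{3}$$
*with $J_Z,\gamma_{Z,x}\ge0$. Suppose also that the matrix*
$$\mathsf C_{xy}=K\log q\sum_{Z\ni x,y}e^{\kappa|Z|}J_Z\qquad(x,y\in\Lambda)$$
*has row sums at most $1/2$. Put $G=\sum_{n\ge0}\mathsf C^n$ and $M=\max_{x\in X}\|h_x\|$. Then, for every $\beta>0$,*
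$$\Delta(X,Y)\le2(1+2M)\sum_{x\in X,\;y\in Y}G_{xy}.$$
*If $\gamma\equiv0$, or if $W=W'=0$, this holds with $M=0$.*

For $\gamma\equiv0$, condition (3) just says $\|v_Z\|,\|v_Z'\|\le J_Z$. The class (1) is included by taking $Z=B_R(x)$, $J_Z=a$ and $\gamma_{Z,y}=1/|B_R|$.

On $\mathbb Z^D$ we use the $\ell^\infty$ distance $d$. Let $\partial Y$ be the set of sites of $Y$ at distance one from $\mathbb Z^D\setminus Y$.

**Corollary.** *Let $\Lambda\subset\mathbb Z^D$. The following bounds hold for all $\beta>0$.*

*(i) Assume (3), and that $\sum_y\mathsf C_{xy}e^{\mu d(x,y)}\le1/2$ for all $x$, with $\mu>0$. Then, with $M$ as in Theorem A,*
$$\Delta(X,Y)\le2(1+2M)\sum_{y\in Y}e^{-\mu d(y,X)}\le C_{D,\mu}(1+M)\,|\partial Y|\,e^{-\mu d(X,Y)}.$$
*For some $c=c(D,R)>0$, this applies with $\mu=1$ to every range-$R$ interaction with $\|v_Z\|\le c/\log q$, and to the class (1) with $a\le c/\log q$.*

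*(ii) Let $\alpha>D$. Suppose that $\|v_Z\|,\|v_Z'\|\le J_Z$, that $J_Z=0$ for $|Z|>k$, and that $\sum_{Z\ni x,y}J_Z\le\varepsilon(1+d(x,y))^{-\alpha}$ for all $x,y$. If $\varepsilon\le c(D,k,\alpha)/\log q$, then*
$$\Delta(X,Y)\le C_{D,k,\alpha}\sum_{x\in X,\;y\in Y}(1+d(x,y))^{-\alpha}.$$

*Proof.* (i) The weighted row sums of $\mathsf C^n$ are at most $2^{-n}$, which gives the first inequality. A geodesic from $y$ to $X$ passes through some $y'\in\partial Y$, so $d(y,X)\ge d(y,y')+d(X,Y)$. Summing gives the second.

(ii) The matrix $\mathsf F_{xy}=(1+d(x,y))^{-\alpha}$ has bounded row sums. It satisfies $\mathsf F^2\le c_\alpha\mathsf F$ entrywise, because one of $d(x,z),d(z,y)$ is at least $d(x,y)/2$. Sum the geometric series for $G$. ∎

At low temperature, the relative bound need not be small.

**Theorem B (every relative bound below one).** *Given $D,R,q,M$ and $a<1$, there are $b,\beta_0,C,\mu>0$ with the following property. Let $\Lambda\subset\mathbb Z^D$ and $\|h_x\|\le M$. Suppose $v_Z=r_Z+b_Z$, where $r_Z,b_Z\in\mathcal A_Z$ are self-adjoint, vanish for $\operatorname{diam}Z>R$, and satisfy*
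$$\pm r_Z\le\sum_{x\in Z}a_{Z,x}h_x,\qquad\sum_{Z\ni x}a_{Z,x}\le a,\qquad\sum_{Z\ni x}\|b_Z\|\le b,$$
*with $a_{Z,x}\ge0$. Suppose the same for $v'$, with the same $a_{Z,x}$. Then, for all $\beta\ge\beta_0$,*
$$\Delta(X,Y)\le C\sum_{y\in Y}e^{-\mu d(y,X)}.$$

For example, consider $\sum_Z\Phi_Z+g\sum_xQ_x$ with any $g>0$ and any bounded finite-range $\Phi_Z\ge0$ such that $\Phi_ZP_Z=0$. Set
$$h_x=\Big(g+\sum_{Z\ni x}\|\Phi_Z\|\Big)Q_x,\qquad r_Z=\Phi_Z-\|\Phi_Z\|\sum_{x\in Z}Q_x.$$
After division by $g$, Theorem B applies. It therefore covers the Heisenberg ferromagnet in an arbitrarily weak field, and all sufficiently small finite-range perturbations of it.

**Theorem C (uniqueness).** *Consider an infinite system with $\sup_x\|h_x\|<\infty$. If its interaction satisfies the hypotheses of Theorem A on a countable set, it has exactly one $\beta$-KMS state for every $\beta\in(0,\infty)$. Under the hypotheses of Theorem B on $\mathbb Z^D$, the same holds for $\beta\in[\beta_0,\infty)$.*

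Corollary (i) contains the DoC and LI theorems of [1]. It removes condition (1) and the connectedness assumption, and it replaces the exponential prefactors by $|\partial Y|$. It also proves the LPPL conjecture of [1], uniformly in $\|W\|$ and $|X|$ as well as in $\beta$. Theorem C proves the uniqueness conjecture. Section 8 gives the sharpness examples.

**Method and credit.** Expanding time slices by inclusion–exclusion and bounding the terms by analyticity follows Yarotsky [12], as does the use of large blocks when $a$ is near one. Swapping two copies is used in [6, 17, 1] and parallels disagreement percolation [18]. Trace-norm bounds for prescribed clusters appear at high temperature in [19, 6]; see also [5, Section 9] for a space-time version.

The key step here is to measure each of $N$ time slices in the Schatten $N$-norm, relative to the full partition function including $W$. As in chessboard estimates [20], Hölder's inequality then replaces positivity of the weights. Neither $W$ nor the logarithm of the partition function has to be expanded perturbatively.

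## 3. Preliminaries

Throughout, $\Xi=\operatorname{Tr}e^{-\beta H}$ and $\beta=N\tau$ with $N$ a positive integer. The Schatten norm is $\|\cdot\|_N$.

**Lemma 1.**

*(a) Every matrix $A$ satisfies $\|e^{-\tau A}\|_N^N\le\operatorname{Tr}e^{-\beta\operatorname{Re}A}$.*

*(b) If $\omega$ is the Gibbs state of a self-adjoint $\tilde H$, then $\operatorname{Tr}e^{-\beta\tilde H}\le\Xi\,e^{\beta\omega(H-\tilde H)}$.*

*(c) For this $\omega$ and $\omega'=P_S\otimes\omega_{\Lambda\setminus S}$, we have $\omega(\tilde H)-\omega'(\tilde H)\le\beta^{-1}|S|\log q$.*

*Proof.* Hölder's inequality gives
$$\big\|(e^{-\tau\operatorname{Re}A/n}e^{-\mathrm i\tau\operatorname{Im}A/n})^n\big\|_N\le\|e^{-\tau\operatorname{Re}A/n}\|_{nN}^n=(\operatorname{Tr}e^{-\beta\operatorname{Re}A})^{1/N}.$$
Letting $n\to\infty$ proves (a). Part (b) is the Gibbs variational principle for $H$ with trial state $\omega$. Part (c) is the variational principle for $\tilde H$ with trial state $\omega'$. Indeed, by subadditivity, the entropy of $\omega$ exceeds that of $\omega'$ by at most $|S|\log q$. ∎

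**Reduction to one Hamiltonian.** Call $H$ in (2) *symmetric* if there are unitaries $u_x\in\mathcal A_{\{x\}}$, for $x\notin X$, such that
$$[u_x,h_x]=0,\qquad u_x\Omega_x=\Omega_x,\qquad[u_Z,v_Z]=0\ \text{ if }Z\cap X=\emptyset.$$
Here $u_S=\prod_{x\in S}u_x$. For symmetric $H$ we will prove bounds of the form
$$|\rho(O-u_Y^*Ou_Y)|\le2\|O\|\sum_{y\in Y}\phi(y)\qquad(O\in\mathcal A_{X\cup Y}). \tag{4}$$

This suffices. The Hamiltonian $H\otimes1+1\otimes H'$ has the form (2), with on-site terms $h_x\otimes1+1\otimes h_x$. It is symmetric when $u_x$ exchanges the two copies of site $x$. Its Gibbs state is $\rho\otimes\rho'$. Checking on product operators shows that
$$(\rho\otimes\rho')\big(O\otimes1-u_Y^*(O\otimes1)u_Y\big)=\operatorname{Tr}\big[(\rho_{X\cup Y}-\rho_X\otimes\rho'_Y)O\big].$$
Hence (4) for the doubled system gives $\Delta(X,Y)\le2\sum_{y\in Y}\phi(y)$. Doubling preserves the hypotheses of Theorems A and B, with $(q,J_Z,M,a,b)$ replaced by $(q^2,2J_Z,2M,a,2b)$.

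From now on, until Section 7, $H$ is symmetric.

## 4. A percolation criterion

Fix $\hat X$ with $X\subset\hat X\subset\Lambda$. Let $\mathcal D$ be a finite set of *defects* $i$, each with a support $s(i)\subset\Lambda$. Write $s(I)=\bigcup_{i\in I}s(i)$. Suppose that
$$e^{-\tau H}=\sum_{I\subset\mathcal D}T_I,\qquad\text{and put}\quad\hat T_A=\sum_{I\supset A}T_I.$$
We assume the following.

- **(E1)** If $x\notin\hat X\cup s(I)$, then $u_xT_I=T_Iu_x$. If $N\ge2$, both sides equal $T_I$.
- **(E2)** If $I=I_1\cup I_2$ and $s(I_1)$ is disjoint from $s(I_2)\cup\hat X$, then $u_{s(I_1)}$ commutes with $T_I$.
- **(E3)** There are $p_i\ge0$ such that $\|\hat T_A\|_N\le\Xi^{1/N}\prod_{i\in A}p_i$ for all $A\subset\mathcal D$.

Call $i$ a *sink* if $s(i)$ meets $\hat X$. Given $f:\Lambda\setminus\hat X\to[0,\infty)$, put $\bar f(i)=1$ for sinks and $\bar f(i)=\sum_{x\in s(i)}f(x)$ for other defects.

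- **(E4)** For some $\kappa>0$, the numbers $w_i=2p_ie^{\kappa|s(i)|}$ satisfy, for all $y\notin\hat X$,
$$\sum_{i:\,y\in s(i)}w_i\le\frac\kappa3,\qquad\sum_{i:\,y\in s(i)}w_i\bar f(i)\le\frac{f(y)}6.$$

**Proposition 2.** *Under (E1)–(E4), all $Y\subset\Lambda\setminus\hat X$ and $O\in\mathcal A_{\hat X\cup Y}$ satisfy*
$$|\rho(O-u_Y^*Ou_Y)|\le2\|O\|\sum_{y\in Y}f(y).$$

*Proof.* A *cell* is a pair $c=(i,t)\in\mathcal D\times\{1,\dots,N\}$. It inherits its support, its weights and its sink status from $i$. For a set $\sigma$ of cells, let $\sigma_t$ be its set of defects at time $t$. Then
$$e^{-\beta H}=\sum_\sigma T(\sigma),\qquad T(\sigma)=T_{\sigma_1}\cdots T_{\sigma_N}.$$

Two distinct cells are *adjacent* if their times differ by at most one modulo $N$ and their supports share a site outside $\hat X$. A *source* is a cell at time $1$ or $N$ whose support meets $Y$. A connected set of cells is *crossing* if it contains a source and a sink. Let $\chi(\sigma)=1$ if $\sigma$ has a crossing component, and $\chi(\sigma)=0$ otherwise.

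**Step 1: configurations without a crossing contribute zero.** Let $\chi(\sigma)=0$. Let $\sigma^*$ be the union of the components that contain a source, and put $S_t=s(\sigma^*_t)$. These sets avoid $\hat X$, and (E2) gives $T_{\sigma_t}=u_{S_t}T_{\sigma_t}u_{S_t}^*$.

Let $t<N$. A site in $S_{t+1}\setminus S_t$ is not in $s(\sigma_t)$, since a cell covering it at time $t$ would be adjacent to $\sigma^*$. Likewise, a site in $S_t\setminus S_{t+1}$ is not in $s(\sigma_{t+1})$. By (E1),
$$T_{\sigma_t}u_{S_t}^*u_{S_{t+1}}T_{\sigma_{t+1}}=T_{\sigma_t}T_{\sigma_{t+1}}.$$
Consequently $T(\sigma)=u_{S_1}T(\sigma)u_{S_N}^*$.

Put $S=S_1\cup S_N\cup Y$. Any cell of $\sigma$ at time $1$ or $N$ whose support meets $S$ belongs to $\sigma^*$. So $S\setminus S_1$ avoids $s(\sigma_1)$, and $S\setminus S_N$ avoids $s(\sigma_N)$. Using (E1) again gives $T(\sigma)=u_ST(\sigma)u_S^*$. For $N=1$ this needs only commutation. Since $u_S^*Ou_S=u_Y^*Ou_Y$, we conclude that
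$$\operatorname{Tr}\big[(O-u_Y^*Ou_Y)T(\sigma)\big]=0.$$

**Step 2: the remaining sum is small in trace norm.** By Möbius inversion,
$$\chi(\sigma)=\sum_{A\subset\sigma}m(A),\qquad m(A)=\sum_{B\subset A}(-1)^{|A\setminus B|}\chi(B).$$
We have $m(\emptyset)=0$ and $|m(A)|\le2^{|A|}$. If $A$ has a non-crossing component $\Gamma$, then $\chi(B)=\chi(B\setminus\Gamma)$ for all $B\subset A$, and so $m(A)=0$. Moreover,
$$\sum_\sigma\chi(\sigma)T(\sigma)=\sum_Am(A)\,\hat T_{A_1}\cdots\hat T_{A_N}.$$
By Hölder's inequality and (E3), the last product has trace norm at most $\Xi\prod_{c\in A}p_c$. Decomposing $A$ into components gives
$$\Big\|\sum_\sigma\chi(\sigma)T(\sigma)\Big\|_1\le\Xi\,(e^\Sigma-1),\qquad\Sigma=\sum_{\Gamma\text{ crossing}}\ \prod_{c\in\Gamma}2p_c. \tag{5}$$

**Step 3: bounding $\Sigma$.** Let $\Theta_n(c)$ be the sum of $\prod_{c'\in\Gamma\setminus\{c\}}2p_{c'}$ over connected sets $\Gamma\ni c$ with $|\Gamma|\le n$. We claim that $\Theta_n(c)\le e^{\kappa|s(c)|}$. This is clear for $n=1$. The components of $\Gamma\setminus\{c\}$ contain distinct neighbours of $c$. Induction and the first part of (E4) therefore give
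$$\Theta_{n+1}(c)\le\prod_{c'\sim c}\big(1+2p_{c'}\Theta_n(c')\big)\le\exp\Big(\sum_{c'\sim c}w_{c'}\Big)\le e^{\kappa|s(c)|}.$$

A crossing set contains a self-avoiding path $c_1,\dots,c_n$ that starts at a source and has $c_n$ as its only sink. Extend this path to a spanning tree and delete the path's edges. This splits the set into connected pieces, one containing each $c_j$. By the claim, $\Sigma$ is at most the sum of $\prod_jw_{c_j}$ over all such paths.

Fix $y\notin\hat X$ and a time $t$. Consider the $n$-cell paths whose first cell covers $y$ at time $t$ and whose last cell is their only sink. Their total weight is at most $2^{-n}f(y)/3$. For $n=1$ this follows from (E4). For the induction step, the second cell has at most three possible times and covers a site of the first cell. So the weight of the paths with $n+1$ cells is at most
$$\sum_{i\text{ not a sink},\ y\in s(i)}w_i\cdot3\sum_{x\in s(i)}\frac{2^{-n}f(x)}3\le\frac{2^{-n}f(y)}6.$$
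Summing over $n\ge1$, $y\in Y$ and $t\in\{1,N\}$ gives $\Sigma\le\frac23\sum_{y\in Y}f(y)$.

Step 1, (5) and the trivial bound now give
$$|\rho(O-u_Y^*Ou_Y)|\le2\|O\|\min(1,e^\Sigma-1)\le2\|O\|\,\Sigma/\log2.$$
Since $\log2>2/3$, the proposition follows. ∎

## 5. Proof of Theorem A

Put
$$\delta=\frac\kappa{300},\qquad K_0=\frac4\delta\log_2\frac2\delta,\qquad L=4\log\frac q\delta,\qquad N=\lceil\beta/L\rceil.$$
Then $L\le\delta K_0\log q$ and $\tau\le L$. If $N\ge2$, then also $\tau\ge L/2$.

In this section, define $\mathsf C$ and $G$ using $K_0$ in place of $K$. We prove (4) with
$$\phi(y)=(1+M)\sum_{x\in X}G_{yx}.$$
By doubling, this gives Theorem A with $K=4K_0$.

We have $\mathsf C\phi\le\phi$ everywhere and $\phi\ge1+M$ on $X$. Put $\hat X=\{\phi\ge1\}$, and let $f=\phi$ outside $\hat X$. If $Y$ meets $\hat X$, then (4) is trivial. It therefore suffices to verify (E1)–(E4).

### 5.1. Complex couplings

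Define
$$H(z)=H^0_\Lambda+W+\sum_Zz_Zv_Z,\qquad\phi_Z=\max_{x\in Z}\phi(x),\qquad\lambda_Z=L(3+\phi_Z).$$

**Lemma 3.** *Suppose that $\epsilon_Z:=J_Z|z_Z-1|\le1/2$ for all $Z$. Then*
$$\|e^{-\tau H(z)}\|_N\le\Xi^{1/N}\exp\Big(\sum_Z\lambda_Z\epsilon_Z\Big).$$

*Proof.* By (3),
$$\operatorname{Re}H(z)\ge\tilde H:=H-\sum_Z\epsilon_Z\Big(1+\sum_{x\in Z}\gamma_{Z,x}h_x\Big).$$
By Lemma 1(a) and the min–max principle, it suffices to bound $(\operatorname{Tr}e^{-\beta\tilde H})^{1/N}$. If $\gamma\equiv0$, the bound is immediate.

Otherwise, let $\omega$ be the Gibbs state of $\tilde H$ and put $m_x=\omega(h_x)$. The multiple of $h_x$ subtracted in $\tilde H$ is at most $1/2$. Suppose that $x\notin X$ or that $W=0$. Then Lemma 1(c) with $S=\{x\}$ gives
$$\tfrac12m_x\le\beta^{-1}\log q+2\sum_{Z\ni x}J_Z\Big(1+\sum_{y\in Z}m_y\Big).$$
Put $m_*=1+4\beta^{-1}\log q$. Since $K_0\log q\ge4$, we obtain $m_x\le m_*/2+(\mathsf Cm)_x$.

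Thus $g=m-m_*-\phi$ satisfies $g_x\le(\mathsf Cg)_x$ at these sites. At the remaining sites, $m_x\le M\le\phi(x)$, so $g_x\le0$. Because the row sums of $\mathsf C$ are at most $1/2$, the function $g$ cannot have a positive maximum. Hence $m\le m_*+\phi$.

Lemma 1(b) now yields
$$(\operatorname{Tr}e^{-\beta\tilde H})^{1/N}\le\Xi^{1/N}\exp\Big(\tau\sum_Z\epsilon_Z(1+m_*+\phi_Z)\Big).$$
Finally, $\tau(1+m_*+\phi_Z)\le L(2+\phi_Z)+4\log q\le\lambda_Z$. ∎

For $y\notin\hat X$ we also record that
$$\sum_{Z\ni y}\lambda_ZJ_Ze^{\kappa|Z|}\le\delta\big(3\mathsf C_{yy}+(\mathsf C\phi)(y)\big)\le3\delta. \tag{6}$$

### 5.2. Defects, and conditions (E1) and (E2)

The *bond defects* are the sets $Z\not\subset\hat X$ with $J_Z>0$, with support $Z$. For all other $Z$ we fix $z_Z=1$. For a set $I$ of bond defects put
$$T^0_I=\sum_{I'\subset I}(-1)^{|I\setminus I'|}e^{-\tau H(\mathbf 1_{I'})}.$$
Here $\mathbf 1_{I'}$ sets $z_Z=1$ on $I'$ and $z_Z=0$ on the other bond defects. Möbius inversion gives
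$$\sum_{I\subset I'}T^0_I=e^{-\tau H(\mathbf 1_{I'})}. \tag{7}$$
At each site $x\notin\hat X\cup s(I)$, the operator $T^0_I$ has the tensor factor $e^{-\tau h_x}$.

If $N=1$, there are no other defects, and $T_I=T^0_I$. If $N\ge2$, add a *site defect* with support $\{x\}$ for each $x\notin\hat X$. For a set $E$ of site defects, put
$$T_{I\cup E}=T^0_I\,Q_E\,P_{\Lambda\setminus(\hat X\cup s(I)\cup E)}\quad\text{if }E\cap s(I)=\emptyset,$$
and $T_{I\cup E}=0$ otherwise. In both cases the terms sum to $e^{-\tau H}$.

An uncovered site outside $\hat X$ carries the factor $e^{-\beta h_x}$ if $N=1$, and $P_x$ if $N\ge2$. This proves (E1).

In (E2), each bond of the configuration is contained in $s(I_1)$ or disjoint from it. So $u_{s(I_1)}$ commutes with every term in the relevant exponents. It also commutes with all $P_x$ and $Q_x$. This proves (E2).

### 5.3. Condition (E3)

Let $A$ be a set of bond defects and $F$ a set of site defects. If $s(A)$ meets $F$, then $\hat T_{A\cup F}=0$. Otherwise, (7) gives
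$$\hat T_{A\cup F}=\sum_{I\supset A,\ s(I)\cap F=\emptyset}Q_FT^0_I=\Big(\prod_{Z\in A}\nabla_Z\Big)Q_Fe^{-\tau H(z)}.$$
Here $\nabla_Z$ takes the value at $z_Z=1$ minus the value at $z_Z=0$. The bond defects meeting $F$ have $z_Z=0$, and all other bonds outside $A$ have $z_Z=1$.

The sites of $F$ are decoupled in $H(z)$. Since $\|Q_xe^{-\tau h_x}\|_N\le qe^{-\tau}$ and $\|e^{-\tau h_x}\|_N\ge1$,
$$\|Q_Fe^{-\tau H(z)}\|_N\le(qe^{-\tau})^{|F|}\|e^{-\tau H(z)}\|_N.$$

For an entire function $g$ and $r\ge2$, Cauchy's formula gives
$$\|g(1)-g(0)\|=\Big\|\frac1{2\pi\mathrm i}\oint_{|z-1|=r}\frac{g(z)\,dz}{z(z-1)}\Big\|\le\frac2r\max_{|z-1|=r}\|g(z)\|.$$
Apply this in each variable $z_Z$, $Z\in A$, with radius $1/(\lambda_ZJ_Z)$. These radii are at least $2$ by (6).

On the contours, $\epsilon_Z=1/\lambda_Z\le1/2$ for $Z\in A$, and $\epsilon_Z=J_Z\le1/2$ for bonds meeting $F$. Lemma 3 and (6) bound $\|e^{-\tau H(z)}\|_N$ there by $\Xi^{1/N}e^{|A|+3\delta|F|}$.

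When site defects exist, $e^{3\delta}qe^{-\tau}\le e^{3\delta}\delta^2/q\le\delta$. Thus (E3) holds with $p_Z=2e\lambda_ZJ_Z$ for bonds and $p_x=\delta$ for sites.

### 5.4. Condition (E4)

By (6), the first sum in (E4) is at most $12e\delta+2e\delta\le\kappa/3$.

For the second sum, a bond $Z$ is a sink exactly when $\phi_Z\ge1$. For sinks and non-sinks alike,
$$\lambda_Z\bar f(Z)\le4L\sum_{x\in Z}\phi(x).$$
The second sum is therefore at most
$$16e\delta\,(\mathsf C\phi)(y)+2e\delta\,\phi(y)\le18e\delta\,\phi(y)\le\phi(y)/6.$$
Proposition 2 completes the proof of Theorem A. ∎

## 6. Proof of Theorem B

Individual bonds are no longer small. The defects will instead be blocks visited by an excitation.

### 6.1. Parameters and defects

We may take $R$ to be a positive integer. Choose the parameters in this order.

1. Choose $\eta\in(0,1)$ with $ae^\eta\le1-2\eta$. Put $\theta=2/(2+\eta)$.
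2. Choose an integer $L$ so large that $\ell=R(L+1)$ and $p=2e\exp(-\eta3^{-D}L/2)$ satisfy
$$3^D\cdot2ep\cdot e^3(3\ell)^D\le1/6. \tag{8}$$
3. Choose a large integer $k$, a large $\beta_0\ge2L$ and a small $b>0$ such that, with $\nu=\beta_0^{-1}\log q+2e^Lb$,
$$\epsilon:=\nu\sum_{j\ge0}\theta^j(2jR+1)^D+M\theta^k(2kR+1)^D\le\frac1{3L(3\ell)^D}. \tag{9}$$

For $\beta\ge\beta_0$ put $N=\lceil\beta/L\rceil$, so that $L/2\le\tau\le L$.

Partition $\mathbb Z^D$ into a grid of cubes of side $\ell$. Call their nonempty intersections with $\Lambda$ *blocks*. Let $\hat X$ be the union of the blocks within distance $kR+\ell$ of $X$. The defects are the remaining blocks $B$, with supports
$$s(B)=\{x\in\Lambda:d(x,B)\le\ell\}.$$
Each support has at most $(3\ell)^D$ sites, has diameter less than $3\ell$, and lies at distance greater than $kR$ from $X$. Each site lies in at most $3^D$ supports.

Take $p_B=p$, $\kappa=(3\ell)^{-D}$ and $f(y)=e^{-d(y,\hat X)/\ell}$. Then $w_B\le2ep$, and $\bar f(B)\le e^3(3\ell)^Df(y)$ for $y\in s(B)\setminus\hat X$. So (8) implies (E4).

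For $U\subset\mathcal D$, let $P_U$ be the product of $P_x$ over all sites in the blocks of $U$. Define
$$\mathcal E_U=P_Ue^{-\tau P_UHP_U},\qquad T_I=\sum_{I'\subset I}(-1)^{|I\setminus I'|}\mathcal E_{\mathcal D\setminus I'}.$$
Möbius inversion gives $\sum_{I\cap U=\emptyset}T_I=\mathcal E_U$. Hence $\sum_IT_I=e^{-\tau H}$, and
$$\hat T_A=\sum_{U\subset A}(-1)^{|U|}\mathcal E_U. \tag{10}$$

Condition (E1) holds because $T_I=P_xT_IP_x$ whenever $x$ lies in a defect block outside $I$.

For (E2), put $S=s(I_1)$, and let $S_0$ be the union of the blocks of $I_1$. Let $P=P_{\mathcal D\setminus I'}$ with $I'\subset I$. The sites of $S\setminus S_0$ lie in defect blocks outside $I$, so $u_SP=u_{S_0}P$. Both unitaries commute with $P$. A term of $H$ whose support meets $S_0$ is supported in $S$ and commutes with $u_S$. Every other term commutes with $u_{S_0}$. Thus $u_S$ commutes with $PHP$, which proves (E2).

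It remains to prove (E3).

### 6.2. Excitations persist

At each site choose an eigenbasis of $h_x$ containing $\Omega_x$. In a product basis vector, call a site *excited* if its factor is not $\Omega_x$.

The Dyson series around $H^0_\Lambda$ writes $e^{-\tau H}$ as an absolutely convergent integral over *histories*. A history consists of:

- product basis vectors $\psi_0,\dots,\psi_n$;
- terms $V_1,\dots,V_n$, each labelled as some $r_Z$, some $b_Z$, or $W$;
- durations $t_0,\dots,t_n\ge0$ with sum $\tau$.

Its weight is
$$(-1)^n\prod_{j=0}^ne^{-t_j\langle\psi_j,H^0_\Lambda\psi_j\rangle}\prod_{j=1}^n\langle\psi_{j-1},V_j\psi_j\rangle\;|\psi_0\rangle\langle\psi_n|.$$
The operator $\mathcal E_U$ is the integral over histories that never excite a block of $U$. By (10), $\hat T_A$ is the integral over histories that excite every block of $A$ at some step.

For $S\subset\Lambda$, define the *action* of a history by
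$$\mathcal S_S=\sum_jt_j\langle\psi_j,H^0_S\psi_j\rangle+\#\{j:V_j=r_Z,\ Z\subset S\}+\tau\,\#\{j:V_j=b_Z,\ Z\subset S\}.$$

**Lemma 4.** *A history of nonzero weight that excites a defect block $B$ has $\mathcal S_{s(B)}\ge\tau$.*

*Proof.* The form bound implies $r_ZP_Z=P_Zr_Z=0$. Suppose that $\mathcal S_{s(B)}<\tau$. Then, among the terms supported in $s(B)$, the history contains no $b$-term and fewer than $\tau$ $r$-terms.

Put a marker on an excited site of $B$ at some step, and follow the history forwards. If the next term's support misses the marker, the marked site stays excited. If the next term is an $r_Z$ whose support contains the marker, the next vector has an excited site in $Z$. Move the marker to that site.

Inductively, the marker makes fewer than $\tau$ moves and stays within distance $RL=\ell-R$ of $B$. Indeed, within that distance any term covering the marker is supported in $s(B)$, and so is one of the $r$-terms counted above.

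The same argument works backwards. Hence every $\psi_j$ has an excited site in $s(B)$. The first term of the action is then at least $\tau$, a contradiction. ∎

Fix $A\subset\mathcal D$ and put $S=s(A)$. Since $\sum_{B\in A}\mathcal S_{s(B)}\le3^D\mathcal S_S$, every history contributing to $\hat T_A$ has
$$\mathcal S_S\ge s_0:=3^{-D}\tau|A|.$$

Define $\hat T_A(\zeta)$ by (10), with $H$ replaced by
$$H(\zeta)=H-\zeta\eta H^0_S+\sum_{Z\subset S}\big[(e^{\zeta\eta}-1)r_Z+(e^{\zeta\eta\tau}-1)b_Z\big].$$
This multiplies the weight of each history by $e^{\zeta\eta\mathcal S_S}$. The entire function $e^{-\zeta\eta s_0}\hat T_A(\zeta)$ is bounded on $\operatorname{Re}\zeta\le1$, because $\mathcal S_S\ge s_0$ and the Dyson series converges absolutely at $\zeta=1$. The maximum principle for bounded analytic functions on a half-plane gives
$$\|\hat T_A\|_N\le e^{-\eta s_0}\sup_{\operatorname{Re}\zeta=1}\|\hat T_A(\zeta)\|_N\le2^{|A|}e^{-\eta s_0}\sup_{\operatorname{Re}\zeta=1}\big(\operatorname{Tr}e^{-\beta\operatorname{Re}H(\zeta)}\big)^{1/N}. \tag{11}$$
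The last step uses Lemma 1(a) on the range of $P_U$, followed by the min–max principle to remove the compression.

### 6.3. The local energy is small

Fix $\zeta$ with $\operatorname{Re}\zeta=1$. Let $\omega$ be the Gibbs state of $\tilde H=\operatorname{Re}H(\zeta)$. In $\tilde H$, each $h_x$ has coefficient $1$ or $1-\eta$. The coefficients of $r_Z$ and $b_Z$ have modulus at most $e^\eta$ and $e^L$, respectively.

Fix $x\in S$. Put $\Lambda_j=\{y\in\Lambda:d(x,y)\le jR\}$ and $E_j=\omega(H^0_{\Lambda_j})$. For $j<k$, the set $\Lambda_j$ avoids $X$. Lemma 1(c) applied to this set gives
$$(1-\eta)E_j\le ae^\eta\big[E_j+2(E_{j+1}-E_j)\big]+\nu|\Lambda_j|.$$
By the choice of $\eta$, this implies $\eta E_j\le2(E_{j+1}-E_j)+\nu|\Lambda_j|$. Hence
$$E_j\le\theta E_{j+1}+\nu|\Lambda_j|.$$
Iterating, and using $E_k\le M|\Lambda_k|$, we find $\omega(h_x)=E_0\le\epsilon$.

This holds for every $x\in S$, so
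$$\omega(H-\tilde H)\le|S|\Big[\big(\eta+a(1+e^\eta)\big)\epsilon+(1+e^L)b\Big]\le3\epsilon|S|.$$
We have $|S|\le(3\ell)^D|A|$. Lemma 1(b) and (9) therefore give $(\operatorname{Tr}e^{-\beta\tilde H})^{1/N}\le\Xi^{1/N}e^{|A|}$. Inserting this into (11) yields $\|\hat T_A\|_N\le\Xi^{1/N}p^{|A|}$, which is (E3).

Every site of $\hat X$ lies within distance $kR+2\ell$ of $X$. So the function
$$\phi(y)=e^{2+kR/\ell}e^{-d(y,X)/\ell}$$
is at least $1$ on $\hat X$ and at least $f$ elsewhere. If $Y$ meets $\hat X$, then (4) is trivial. Otherwise it follows from Proposition 2. Doubling completes the proof. ∎

## 7. Proof of Theorem C

We show that every KMS state is a limit of finite-volume Gibbs states with boundary terms $W$. The norms of these terms are uncontrolled, so the uniformity in $W$ of Theorems A and B is essential.

The hypotheses imply $\sup_x\sum_{Z\ni x}e^{\kappa|Z|}\|v_Z\|<\infty$ for some $\kappa>0$. Hence the infinite-volume dynamics and at least one $\beta$-KMS state exist [7, Section 6.2].

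Let $\omega$ be any $\beta$-KMS state, and let $\Lambda$ be finite. Write $\rho^\Lambda$ for the Gibbs state of $H_\Lambda=H^0_\Lambda+\sum_{Z\subset\Lambda}v_Z$. Let $U$ be the norm-convergent sum of those $v_Z$ for which $Z$ meets both $\Lambda$ and its complement. Denote relative entropy by $\operatorname{Ent}(\cdot\|\cdot)$. We use three standard facts.

1. **Gibbs condition** [7, Section 6.2.2]. Araki's perturbation $\psi$ of $\omega$, obtained by removing $U$ from the Hamiltonian, is faithful and factorizes as $\psi=\rho^\Lambda\otimes\tilde\psi$.
2. **Perturbation identity** [21, 22]. There is $c\in\mathbb R$ such that every state $\varphi$ satisfies
$$\operatorname{Ent}(\varphi\|\psi)+\beta\varphi(U)=\operatorname{Ent}(\varphi\|\omega)+c.$$
3. **Monotone convergence** [21, 22]. For finite sets $\Lambda_n$ increasing to the whole lattice, $\operatorname{Ent}(\varphi_{\Lambda_n}\|\psi_{\Lambda_n})$ increases to $\operatorname{Ent}(\varphi\|\psi)$.

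Take such sets with $\Lambda_n\supsetneq\Lambda$, and put $X_n=\Lambda_n\setminus\Lambda$. Let $U_n$ be the sum of the terms of $U$ supported in $\Lambda_n$. Let $\varphi^n$ be the Gibbs state on $\Lambda_n$ of
$$H_\Lambda+U_n-\beta^{-1}\log\tilde\psi_{X_n}. \tag{12}$$
By the finite-dimensional variational principle, $\varphi^n$ minimizes $\operatorname{Ent}(\varphi\|\psi_{\Lambda_n})+\beta\varphi(U_n)$. Comparing with $\omega_{\Lambda_n}$ and using monotonicity gives, for $m\le n$,
$$\operatorname{Ent}(\varphi^n_{\Lambda_m}\|\psi_{\Lambda_m})+\beta\varphi^n(U_n)\le\operatorname{Ent}(\omega\|\psi)+\beta\omega(U_n).$$
The right side tends to $c$ as $n\to\infty$.

Let $\varphi$ be a subsequential local limit of $\varphi^n$. Sending first $n$ and then $m$ to infinity gives $\operatorname{Ent}(\varphi\|\psi)+\beta\varphi(U)\le c$. By fact 2, $\operatorname{Ent}(\varphi\|\omega)=0$, so $\varphi=\omega$. Thus $\varphi^n\to\omega$ locally.

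The Hamiltonian (12) has the form (2) on $\Lambda_n$, with $X=X_n$ and
$$W=-\beta^{-1}\log\tilde\psi_{X_n}-H_{X_n}.$$
Compare it with the Hamiltonian $H'$ that has $W'=0$ and $v'_Z=0$ whenever $Z$ meets $X_n$.

In the setting of Theorem A, the finite-volume matrix $G$ is entrywise at most its infinite-volume version, whose row sums are at most $2$. Letting $n\to\infty$, we obtain for $Y\subset\Lambda$
$$\|\omega_Y-\rho^\Lambda_Y\|_1\le2\big(1+2\sup_x\|h_x\|\big)\sum_{y\in Y}\sum_{x\notin\Lambda}G_{yx}.$$
Theorem B gives instead the bound $C\sum_{y\in Y}e^{-\mu d(y,\Lambda^c)}$.

For fixed $Y$, both bounds tend to zero as $\Lambda$ exhausts the lattice. Every KMS state therefore equals $\lim_\Lambda\rho^\Lambda$. ∎

## 8. Sharpness

**The order $1/\log q$.** On $\mathbb Z^D$ with $D\ge2$, take $h_x=Q_x$ on $\mathbb C^q$. Put $v_{\{x,y\}}=-JQ_xQ_y$ on nearest-neighbour edges in the first two coordinate directions. These terms have norm $J$, and the model belongs to the class (1) with $a=O_D(J)$.

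An occupied site has multiplicity $q-1$, and $Q_xQ_y=\frac12(Q_x+Q_y)-\frac12(Q_x-Q_y)^2$. Suppose that
$$\beta(1-2J)=\log(q-1). \tag{13}$$
Then the spins $2Q_x-1$ form independent zero-field planar Ising models with coupling $t=\beta J/4$.

For $q\ge3$, every $t\le1/2$ is attained by taking $\beta=\log(q-1)+8t$ and $J=4t/\beta\le2/\log(q-1)$. The critical coupling of the planar Ising model is $t_c=\frac12\log(1+\sqrt2)<1/2$. At $t_c$, correlations decay only polynomially. Above $t_c$, there are distinct Gibbs measures, and hence distinct KMS states. The threshold in Theorems A and C is therefore optimal up to a factor independent of $q$.

**The condition $a<1$.** In the same model take $q=2$ and $J=1/2$. Then $\pm v_{\{x,y\}}\le\frac14(h_x+h_y)$, so $a=1$ in the sense of Theorem B. Equation (13) holds for every $\beta$, and phases coexist at all sufficiently low temperatures.

**The power-law exponent.** Couple only two qubits, through $Q_x+Q_y+J\sigma^1_x\sigma^1_y$. The ground-state covariance of $\sigma^1_x$ and $\sigma^1_y$ is $-J/\sqrt{1+J^2}$. Taking $J=\varepsilon(1+d(x,y))^{-\alpha}$ shows that the exponent in Corollary (ii) cannot be increased.

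**Dependence on $M$.** Some dependence on $M$ is necessary when both $\gamma$ and $W$ are nonzero. Fix a small $J>0$. On the qubit chain $\{0,\dots,n\}$ take
$$h_j=(2/J)^{n-j}Q_j,\qquad v_{\{j,j+1\}}=v'_{\{j,j+1\}}=-Jh_jQ_{j+1},\qquad W=-2h_0,\qquad W'=0.$$
Then $H'\ge(1-J)H^0_\Lambda$, so its ground state has no excited site. However,
$$H=-h_0+\sum_{j\ge1}(1-2Q_{j-1})h_j$$
has every site excited in its unique ground state. Hence $\Delta(\{0\},\{n\})\to2$ as $\beta\to\infty$, for every $n$.
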